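# On the Capacity Region of the Amplitude-Constrained Gaussian Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of the Gaussian broadcast channel with a peak amplitude constraint, for any number of receivers, when the amplitude is at most 0.9 times the noise standard deviation of the best receiver. The optimal input is antipodal, and it is the product of independent signs, one for each receiver. When the noise levels are close, the result extends to amplitudes approaching the single-user threshold of about 1.665 standard deviations, beyond which it is false. For two receivers, we then find an exact arc of the boundary with no restriction on the stronger receiver. Finally, at every amplitude, we bound the number of mass points of the optimal conditional input distributions.

## I. Introduction

We study a sender whose real input satisfies $|X|\le A$, and $K\ge 2$ receivers who observe
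$$Y_k=X+Z_k,\qquad Z_k\sim\mathcal N(0,\sigma_k^2),\qquad 0<\sigma_1<\dots<\sigma_K .$$
Each receiver wants a private message, and $\mathcal C$ denotes the capacity region. After a shift of the input, this is also the standard model of a peak-limited optical intensity broadcast channel. Since the channel is degraded, $\mathcal C$ has the following description.

*Superposition region [1]–[3]:* $\mathcal C$ is the closure of the set of non-negative rate vectors with
$$R_k\le I(U_{k-1};Y_k\mid U_k),\qquad 1\le k\le K, \tag{1}$$
for some Markov chain $U_K\to\dots\to U_1\to U_0=X\to(Y_1,\dots,Y_K)$ in which $U_K$ is constant and $|X|\le A$.

Under an average power constraint, Gaussian variables evaluate (1). Under an amplitude constraint, (1) leaves a non-concave optimization over an infinite-dimensional set.

For one receiver, Smith [4] showed that the optimal input has finite support. The uniform distribution on $\{\pm A\}$ is optimal exactly when $A/\sigma$ is at most a constant $\bar A\approx1.665$ [5]–[7]. For the broadcast channel, Chaaban, Rezki and Alouini [8] gave bounds that are within a constant gap at high signal-to-noise ratio and agree to first order as $A\to0$. Zhang and Chaaban [9] studied the rates of evenly spaced inputs. Soltani and Rezki [10] report that finitely supported inputs attain the two-receiver boundary, and their numerical results suggest that binary inputs and time division are optimal at low intensity. We know of no exact evaluation of $\mathcal C$ at a positive amplitude.

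*The capacity region at low amplitude:* We evaluate $\mathcal C$ for $A\le0.9\,\sigma_1$, whatever the number of receivers, and under two further explicit conditions. This confirms that binary inputs are optimal at low amplitude. It also shows that time division is strictly suboptimal there.

Raginsky [11] proved binary optimality for one receiver by showing that the Kuhn–Tucker function is convex in the input symbol. Ozel, Ekrem and Ulukus [12] treated the wiretap channel in a similar way. In our problem the Kuhn–Tucker conditions are not sufficient, and every receiver adds a term of negative curvature. We therefore move the input to $\{\pm A\}$ along a mean-preserving path. The main step is a bound on how fast the curvature can change with the signal-to-noise ratio, which makes the contributions of the $K$ layers telescope.

*An exact arc of the boundary:* For two receivers with $A<\bar A\sigma_2$, we show that antipodal signaling is optimal on an arc that starts at the corner point of the weaker receiver. Here $A/\sigma_1$ may be arbitrarily large.

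*Mass points at every amplitude:* For two receivers, we show that at every boundary point the conditional law of $X$ given the cloud center has at most $47A^2/\sigma_1^2+4$ mass points. The proof adapts the zero-counting method of Dytso, Yagli, Poor and Shamai [13].

*What is not settled:* We do not evaluate the whole region at large amplitude. For general noise levels, we locate the amplitude at which binary inputs stop being optimal only between $0.9\,\sigma_1$ and $\bar A\sigma_1$.

Section II states the results and Section III proves them. Four lemmas used there are proved in the appendices.

## II. Main Results

Logarithms are natural and $N$ is a standard normal variable. We divide the input and the outputs by $A$. Thus $X\in[-1,1]$, and receiver $k$ has noise variance $1/s_k$, where
$$s_k=A^2/\sigma_k^2,\qquad s_1>\dots>s_K .$$
For a law $P$ on $[-1,1]$, let $I_s(P)=I(X;X+N/\sqrt s)$ with $X\sim P$. Let $f_s(\alpha)$ be the value of $I_s$ at the law with masses $\alpha$ and $1-\alpha$ on $-1$ and $+1$. We write $I_k$ and $f_k$ for $I_{s_k}$ and $f_{s_k}$.

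### A. The capacity region at low amplitude

Two definitions are needed.

**Definition 1.** Let $\mathcal B$ be the set of non-negative rate vectors such that
$$R_k\le f_k(\alpha_k)-f_k(\alpha_{k-1}),\qquad 1\le k\le K,$$
for some $0=\alpha_0\le\alpha_1\le\dots\le\alpha_K=\tfrac12$.

**Definition 2.** For $s>0$ let
$$\begin{aligned}
\Gamma(s)&=\int_0^s\max\{1+u/2,\ 3u/2\}\,du,\\
\eta(s)&=s\,\mathbb E\,\mathrm{sech}^2(\sqrt s\,N),\\
\theta(s)&=\frac2s\,\mathbb E\big[\log\cosh(s+\sqrt s\,N)-\log\cosh(\sqrt s\,N)\big].
\end{aligned}$$
Let $\Theta=\min\{\Theta_1,\Theta_2\}$, where
$$\Theta_1=\Gamma(s_1)-\frac{s_K}{s_1}\big(\Gamma(s_K)-\theta(s_K)\big),\qquad
\Theta_2=\sum_{k=1}^{K-1}\eta(s_k)+\theta(s_K).$$

Lemma 4 below shows that $\theta(s)\le1$ is exactly the condition for a binary input to be optimal for a single receiver. The constant $\bar A$ of [5], [6] is the solution of $\theta(\bar A^2)=1$.

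**Theorem 1.** *If $\Theta\le1$, then $\mathcal C=\mathcal B$. In particular, this holds for every $K$ when $A\le0.9\,\sigma_1$. Furthermore, if $\Theta\le 1$, then for all $\mu_1,\dots,\mu_K\ge0$,*
$$\max_{R\in\mathcal C}\sum_k\mu_kR_k=\int_0^{1/2}\max_k\,\mu_kf_k'(\alpha)\,d\alpha. \tag{2}$$
*If $\Theta<1$, every distribution in (1) that attains a Pareto optimal point has $|X|=1$ almost surely.*

**Discussion 1.** The region $\mathcal B$ is achieved by $X=B_1B_2\cdots B_K$, where the $B_k$ are independent random signs. For two receivers its boundary is the curve
$$\big(f_1(\alpha),\ f_2(\tfrac12)-f_2(\alpha)\big),\qquad 0\le\alpha\le\tfrac12. \tag{3}$$
By Lemma 1 this curve is strictly concave, so time division attains only its endpoints. A sum of two independent non-constant variables takes at least three values. Hence, when $\Theta<1$, the additive superposition that is optimal under a power constraint attains no point of (3) other than the endpoints. Formula (2) is an analogue of the marginal utility formula of Tse [14], with the bias $\alpha$ in the role of power.

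**Discussion 2.** The conclusion $\mathcal C=\mathcal B$ fails if $\theta(s_1)>1$, because $\mathcal B$ then misses the single-user point of receiver 1. On the other hand, $\Theta_1\to\theta(s_1)$ as $s_K\to s_1$. So for every $A<\bar A\sigma_1$, the conclusion holds once $\sigma_K/\sigma_1$ is close enough to one, uniformly in $K$. In this limit the condition is sharp.

The quantity $\Theta_2$ is useful when the noise levels are far apart. Numerically, $\eta(2)\approx0.96$. So for two receivers the theorem covers $A=\sqrt2\,\sigma_1$ when $\sigma_2$ is large.

Optical channels often have an average intensity constraint as well, and the reduction to binary inputs survives it.

**Corollary 1.** *Let $K=2$ and $A\le0.9\,\sigma_1$. Under an additional constraint $\mathbb EX\le m$, with $m>-1$, restricting the input to $\{\pm1\}$ does not change the capacity region.*

### B. An exact arc of the boundary

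**Theorem 2.** *Let $K=2$ and $\theta(s_2)<1$, with $s_1>s_2$ arbitrary. There is an $\alpha^*>0$ such that the points (3) with $0\le\alpha\le\alpha^*$ lie on the boundary of $\mathcal C$.*

**Remark 1.** If $\theta(s_2)>1$, then the point with $\alpha=0$ is already below the single-user capacity of receiver 2. Thus the threshold in Theorem 2 cannot be raised.

### C. Mass points at every amplitude

**Theorem 3.** *Let $K=2$, with $s_1>s_2$ arbitrary. Every Pareto optimal point of $\mathcal C$ is attained in (1) by some pair $(U_1,X)$. For every such pair and almost every $u$, the law of $X$ given $U_1=u$ is supported on at most $47s_1+4$ points.*

**Remark 2.** The bound does not depend on the boundary point or on the weaker receiver. It concerns the conditional laws only, and gives no bound on the cardinality of $U_1$.

## III. Proofs

Let $\varphi_s$ be the density of $N/\sqrt s$. Fix a law $P$ on $[-1,1]$, and put
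$$L(y)=\int e^{s(ty-t^2/2)}\,P(dt).$$
The output density is $P*\varphi_s=\varphi_sL$. The posterior law of the input given the output $y$ is $e^{s(ty-t^2/2)}P(dt)/L(y)$. Denote its mean by $m(y)$ and its variance by $V(y)$, so that $(\log L)'=sm$ and $m'=sV$. Define
$$\begin{aligned}
D_s(x,P)&=D\big(\varphi_s(\cdot-x)\,\|\,P*\varphi_s\big)=\tfrac12sx^2-\mathbb E\log L(x+N/\sqrt s),\\
T_s(x,P)&=s\,\mathbb E\,V(x+N/\sqrt s).
\end{aligned}$$
Differentiating twice gives
$$\partial_x^2D_s(x,P)=s\big(1-T_s(x,P)\big). \tag{4}$$

Along a segment $P_\tau=(1-\tau)P+\tau Q$ we have
$$\frac{d}{d\tau}I_s(P_\tau)=\int D_s(x,P_\tau)\,(Q-P)(dx). \tag{5}$$
This follows by differentiating the output entropy. The differentiation is justified because $|\log(P_\tau*\varphi_s)(y)|\le C_s(1+y^2)$ for all input laws. The same bound shows that $I_s$ is weakly continuous.

We also use that $I_s(P)$ is concave in $s$ and vanishes at $s=0$ [15]. Hence
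$$I_s(P)/s\le I_r(P)/r\qquad\text{for } r<s. \tag{6}$$

Let $\widetilde P$ be the law on $\{\pm1\}$ with the same mean as $P$, and let
$$\delta(P)=\int(1-x^2)\,P(dx).$$

The first lemma is of the type of Mrs. Gerber's lemma [16]. Related results for binary-input symmetric channels appear in [17], [18].

**Lemma 1.** *Let $r<s$. On $(0,\frac12)$ we have $f_s'>0$. The ratio $\rho=f_r'/f_s'$ is continuous and strictly increasing there, with $\rho(0+)=r/s$ and $\rho\le1$. Consequently $f_r$ is a convex function of $f_s$.*

**Lemma 2.** *For every law $P$ on $[-1,1]$, every $x\in[-1,1]$ and all $r<s$:*

* *(a) $0\le T_s(x,P)\le\eta(s)$.*
* *(b) $T_s(x,P)\le\Gamma(s)$ and $T_s(x,P)-T_r(x,P)\le\Gamma(s)-\Gamma(r)$.*
* *(c) $T_s(x,P)\le c_s\big(1-|\int t\,P(dt)|\big)$, where $c_s$ depends only on $s$.*

**Lemma 3.** *Let $\psi=\mu I_s-\nu I_r$ and let $c$ be real. Suppose that*
$$\mu s\big(1-T_s(x,Q)\big)-\nu r\big(1-T_r(x,Q)\big)\ge c$$
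*for all $x\in[-1,1]$ and all laws $Q$ on $[-1,1]$ with the same mean as $P$. Then*
$$\psi(P)\le\psi(\widetilde P)-\tfrac c2\,\delta(P).$$

**Lemma 4.** *We have $0\le\theta(s)\le\Gamma(s)$, and for every $P$,*
$$I_s(P)\le f_s(\tfrac12)-\tfrac s2\big(1-\theta(s)\big)\,\delta(P).$$
*Moreover, $\max_PI_s(P)=f_s(\frac12)$ if and only if $\theta(s)\le1$.*

### Proof of Theorem 1

For a Markov chain as in (1), let $P_k$ be the random conditional law of $X$ given $U_k$. Then $P_0$ is a point mass, $P_K$ is the law of $X$, and
$$I(U_{k-1};Y_k\mid U_k)=\mathbb EI_k(P_k)-\mathbb EI_k(P_{k-1}). \tag{7}$$

**Step 1: binary inputs.** Given $\alpha_1\le\dots\le\alpha_K$, choose independent signs $B_k$ with $\prod_{j\le k}\mathbb EB_j=1-2\alpha_k$. Put $U_k=B_{k+1}\cdots B_K$. By (7), this shows $\mathcal B\subseteq\mathcal C$.

Now take any chain in (1), binary or not. Let $a_k=(1-\mathbb E[X\mid U_k])/2$, so that $I_s(\widetilde P_k)=f_s(a_k)$. For $1\le k<K$, define $\alpha_k\in[0,\frac12]$ by
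$$f_k(\alpha_k)=\mathbb Ef_k(a_k).$$
Put $\alpha_0=0$ and $\alpha_K=\frac12$. For $1\le k<K$ we have
$$f_{k+1}(\alpha_k)\le\mathbb Ef_{k+1}(a_k)\le\mathbb Ef_{k+1}(a_{k+1})\le f_{k+1}(\alpha_{k+1}). \tag{8}$$
The first inequality is Lemma 1 together with Jensen's inequality. The second holds because $f_{k+1}$ is concave and $\mathbb E[a_k\mid U_{k+1}]=a_{k+1}$. The third is an equality if $k+1<K$, and for $k+1=K$ it holds because $f_K$ is largest at $\frac12$. In particular, the $\alpha_k$ are non-decreasing.

If $X\in\{\pm1\}$, then (7) and (8) place the rates (1) in $\mathcal B$. Thus $\mathcal B$ is the capacity region of the binary-input channel, and is closed and convex.

**Step 2: the support function of $\mathcal B$.** Let $h(\mu)$ be the right side of (2). For any non-decreasing $\alpha_k$,
$$\sum_k\mu_k\big(f_k(\alpha_k)-f_k(\alpha_{k-1})\big)=\sum_k\int_{\alpha_{k-1}}^{\alpha_k}\mu_kf_k'\,d\alpha\le h(\mu). \tag{9}$$
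By Lemma 1, the largest index maximizing $\mu_kf_k'(\alpha)$ is non-decreasing in $\alpha$. Placing the $\alpha_k$ where this index changes gives equality in (9). So $h$ is the support function of $\mathcal B$.

It therefore suffices to prove that, for every chain and every non-zero $\mu\ge0$,
$$S_\mu:=\sum_k\mu_kI(U_{k-1};Y_k\mid U_k)\le h(\mu).$$

**Step 3: reduction of the weights.** Define
$$\widehat\mu_k=\max_j\ \mu_j\min\{1,s_j/s_k\}.$$
Since $\widehat\mu_k\ge\mu_k$, we have $S_\mu\le S_{\widehat\mu}$. Lemma 1 gives $\min\{1,s_j/s_k\}f_k'\le f_j'$ for all $j$ and $k$, so $h(\widehat\mu)=h(\mu)$. Moreover, $\widehat\mu_k$ is positive and non-decreasing in $k$, while $\widehat\mu_ks_k=\max_j\mu_j\min\{s_k,s_j\}$ is non-increasing.

We may thus replace $\mu$ by $\widehat\mu$. With $w_k=\mu_ks_k$, we then have
$$w_1\ge\dots\ge w_K>0,\qquad w_K/w_1\ge s_K/s_1. \tag{10}$$

**Step 4: moving the input to $\{\pm1\}$.** Let $\psi_k=\mu_kI_k-\mu_{k+1}I_{k+1}$. By (7),
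$$S_\mu=\sum_{k=1}^{K-1}\mathbb E\psi_k(P_k)+\mu_KI_K(P_K).$$
Put
$$b_k=\sup_{x,Q}\big[w_kT_{s_k}(x,Q)-w_{k+1}T_{s_{k+1}}(x,Q)\big].$$
Apply Lemma 3 to $\psi_k$ with $c=w_k-w_{k+1}-b_k$, and apply Lemma 4 to the last term. Since $\mathbb E\delta(P_k)=\mathbb E(1-X^2)$ for every $k$, we obtain
$$\begin{aligned}
S_\mu\le{}&\sum_{k=1}^{K-1}\mathbb E\big[\mu_kf_k(a_k)-\mu_{k+1}f_{k+1}(a_k)\big]+\mu_Kf_K(\tfrac12)\\
&-\frac12\Big(w_1-\sum_{k=1}^{K-1}b_k-w_K\theta(s_K)\Big)\,\mathbb E(1-X^2).
\end{aligned} \tag{11}$$
By the definition of $\alpha_k$ and the first inequality in (8), the first line of (11) is at most the left side of (9). It is therefore at most $h(\mu)$.

We bound the $b_k$ in two ways. First, write
$$w_kT_{s_k}-w_{k+1}T_{s_{k+1}}=(w_k-w_{k+1})T_{s_k}+w_{k+1}(T_{s_k}-T_{s_{k+1}}).$$
Then (10) and Lemma 2(b) give
$$b_k\le w_k\Gamma(s_k)-w_{k+1}\Gamma(s_{k+1}). \tag{12}$$
These bounds telescope. Using $\theta\le\Gamma$ and (10),
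$$\sum_{k=1}^{K-1}b_k+w_K\theta(s_K)\le w_1\Gamma(s_1)-w_K\big(\Gamma(s_K)-\theta(s_K)\big)\le w_1\Theta_1 .$$
Second, Lemma 2(a) gives $b_k\le w_1\eta(s_k)$, so the same sum is also at most $w_1\Theta_2$. Hence
$$S_\mu\le h(\mu)-\tfrac12w_1(1-\Theta)\,\mathbb E(1-X^2). \tag{13}$$

For $\Theta\le1$, this proves $\mathcal C=\mathcal B$ and (2). A chain attaining a Pareto optimal point has $S_\mu=h(\mu)$ for some non-zero $\mu\ge0$. For $\Theta<1$, (13) then forces $\mathbb E(1-X^2)=0$. Finally, if $A\le0.9\,\sigma_1$, then $s_1\le0.81$ and
$$\Theta_1\le\Gamma(0.81)=0.81+0.81^2/4<1.\qquad\blacksquare$$

### Proof of Corollary 1

The region is now given by (1) with $\mathbb EX\le m$, and it is convex. It suffices to show that binary inputs match every weighted sum $S_\mu$ without changing $\mathbb EX$.

Since $\Gamma(s_1)\le1$, Lemmas 2(b) and 3 give $I_k(P)\le I_k(\widetilde P)$ for $k=1,2$. Recall that $P_2$ is the law of $X$. If $\mu_2\le\mu_1$, degradedness gives
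$$S_\mu\le\mu_1I_1(P_2)\le\mu_1I_1(\widetilde P_2).$$
If $\mu_2s_2\ge\mu_1s_1$, then (6) gives
$$S_\mu\le\mu_2I_2(P_2)\le\mu_2I_2(\widetilde P_2).$$
In both cases the bound is attained by serving one receiver with the input $\widetilde P_2$.

In the remaining case (10) holds. Replace $X$ by a sign $\widetilde X$ with $\mathbb E[\widetilde X\mid U_1,X]=X$. Apply Lemma 3 to $\psi_1$ using (12), and to $\mu_2I_2$ with $c=w_2(1-\Gamma(s_2))$. The two constants add up to $w_1(1-\Gamma(s_1))\ge0$, so the replacement does not decrease $S_\mu$. $\blacksquare$

### Proof of Theorem 2

Let $\kappa=\frac{s_2}2(1-\theta(s_2))>0$ and $\mu_0=s_1/s_2$. For $1\le\mu\le\mu_0$, put
$$G_\mu(P)=I_1(P)-\mu I_2(P)-\mu\kappa\,\delta(P).$$
By (7) and Lemma 4, every point of $\mathcal C$ satisfies
$$R_1+\mu R_2\le\mu f_2(\tfrac12)+\max_PG_\mu(P). \tag{14}$$
The maximum is attained at some law $P^{(\mu)}$, by weak compactness. It is non-negative, because $G_\mu$ vanishes at the point masses on $\pm1$.

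Let $P$ be a weak limit point of $P^{(\mu)}$ as $\mu\uparrow\mu_0$. Then $G_{\mu_0}(P)\ge0$. By (6), this forces $\delta(P)=0$ and $I_1(P)=\mu_0I_2(P)$. Lemma 1 gives $f_1(\alpha)<\mu_0f_2(\alpha)$ for $0<\alpha<1$, so $P$ is a point mass on $+1$ or $-1$. Consequently, the absolute value of the mean of $P^{(\mu)}$ tends to one.

By Lemma 2(c), there is a $\mu^*\in[1,\mu_0)$ with the following property. For $\mu^*<\mu<\mu_0$, we have $s_1T_{s_1}(x,Q)\le2\kappa$ for all $x\in[-1,1]$ and all $Q$ with the same mean as $P^{(\mu)}$. Since $\mu s_2\le s_1$ and $T_{s_2}\ge0$, Lemma 3 applies to $I_1-\mu I_2$ with $c=-2\kappa$. As $\mu\ge1$, it gives
$$G_\mu(P^{(\mu)})\le G_\mu(\widetilde P^{(\mu)})\le\max_\alpha\big[f_1(\alpha)-\mu f_2(\alpha)\big].$$

For all sufficiently small $\alpha>0$, the weight $\mu=f_1'(\alpha)/f_2'(\alpha)$ lies in $(\mu^*,\mu_0)$, by Lemma 1. For this weight, $\alpha$ maximizes $f_1-\mu f_2$. The achievable point (3) then meets (14) with equality. The case $\alpha=0$ follows by continuity. $\blacksquare$

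### Proof of Theorem 3

By (7), the two bounds in (1) are continuous functions of the distribution of the random law $P_1$. These distributions form a weakly compact set, and each is realized by taking $U_1=P_1$. Hence every Pareto optimal point is attained.

Since $\mathcal C$ is convex, any pair attaining such a point maximizes
$$S_\mu=\mathbb E\big[\mu_1I_1(P_1)-\mu_2I_2(P_1)\big]+\mu_2I_2(P_2)$$
for some non-zero $\mu\ge0$.

Suppose first that $\mu_2s_2>\mu_1s_1$. By (6), the expectation is strictly negative unless $P_1$ is almost surely a point mass. The choice $U_1=X$ makes it zero and leaves the last term unchanged. So $P_1$ is almost surely a point mass, and we are done.

Otherwise we may take $\mu_1=1$ and $\mu_2s_2\le s_1$. Let $P^u$ be the law of $X$ given $U_1=u$, and put
$$F_u(x)=D_{s_1}(x,P^u)-\mu_2D_{s_2}(x,P^u)+\mu_2D_{s_2}(x,P_2).$$
Fix a rational $x_0\in[-1,1]$ and a measurable set $E$. For $u\in E$, replace $P^u$ by its mixture with a point mass at $x_0$, giving the point mass weight $\tau$. By (5) and the bound $0\le D_s\le2s$, the right derivative of $S_\mu$ at $\tau=0$ is
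$$\mathbb E\Big[\mathbf 1\{U_1\in E\}\Big(F_{U_1}(x_0)-\int F_{U_1}\,dP^{U_1}\Big)\Big].$$
This cannot be positive. Therefore, for almost every $u$, we have $F_u\le\int F_u\,dP^u$ on $[-1,1]$. By continuity, equality holds on the support of $P^u$.

Fix such a $u$, and suppose that the support contains $n$ distinct points. Then $F_u'$ vanishes at each of them that is interior to $[-1,1]$. By Rolle's theorem, it also vanishes between consecutive ones. So $g=F_u'/s_1$ has at least $2n-3$ zeros in $[-1,1]$.

For any input law,
$$\partial_xD_s(x,P)=sx-s\int m(y)\varphi_s(y-x)\,dy,\qquad |m|\le1 .$$
The integral extends to an entire function of $x=z$, of modulus at most $\exp(s(\operatorname{Im}z)^2/2)$. Since $\mu_2s_2\le s_1$, it follows that $g$ is entire and
$$|g(z)-z|\le3\exp\big(s_1(\operatorname{Im}z)^2/2\big).$$
In particular, $g(4)\ge1$. On the circle $|z-4|=5e$ we have
$$|g(z)|\le(7+5e)\exp(25e^2s_1/2).$$
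The interval $[-1,1]$ lies in the disc $|z-4|\le5$. By Jensen's formula,
$$2n-3\le\tfrac{25}2e^2s_1+\log(7+5e)\le93s_1+4 .$$
Hence $n\le47s_1+4$. $\blacksquare$

## Appendix A

We prove Lemma 1. Let $p_\pm=\varphi_s(\cdot\mp1)$, let $Y$ have density $(p_++p_-)/2$, and put $\beta=1-2\alpha$ and $\ell=|sY|$. Since $(p_+-p_-)/(p_++p_-)=\tanh(sy)$, symmetry gives
$$-f_s''(\alpha)=\int\frac{(p_+-p_-)^2}{\alpha p_-+(1-\alpha)p_+}\,dy
=4\,\mathbb E\,\frac{\tanh^2\ell}{1-\beta^2\tanh^2\ell}>0 .$$
As $f_s'(\frac12)=0$, we have $f_s'>0$ on $(0,\frac12)$.

The density of $\ell$ is proportional to $e^{-\ell^2/(2s)}\cosh\ell$. The ratio $\lambda(\ell)$ of this density at $r$ to this density at $s$ is therefore strictly decreasing. Now $f_r''(\alpha)/f_s''(\alpha)$ is the mean of $\lambda$ under the probability density proportional to
$$\frac{\tanh^2\ell}{1-\beta^2\tanh^2\ell}\ e^{-\ell^2/(2s)}\cosh\ell .$$
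For $0\le\beta_1<\beta_2<1$, the ratio of the density at $\beta_2$ to that at $\beta_1$ is strictly increasing in $\ell$. So the mean of $\lambda$ strictly decreases in $\beta$. In other words, $f_r''/f_s''$ is strictly increasing in $\alpha\in(0,\frac12)$.

The ratio $\rho(\alpha)$ is the average of $f_r''/f_s''$ over $[\alpha,\frac12]$ with weight $-f_s''$. Hence it is continuous and strictly increasing. Next, $f_s'(0+)=D(p_-\|p_+)=2s$, which gives $\rho(0+)=r/s$.

By degradedness, $f_s-f_r$ is a conditional mutual information. It is concave in $\alpha$ and symmetric about $\frac12$, so it is non-decreasing on $[0,\frac12]$. This gives $\rho\le1$.

Finally, $\rho$ is the derivative of $f_r$ with respect to $f_s$ on $(0,\frac12)$, and both functions are symmetric about $\frac12$. This proves the convexity.

## Appendix B

We prove Lemma 2. The statements are trivial if $P$ is a point mass, so assume that it is not. Every posterior is supported on $[-1,1]$, so $V\le1-m^2$.

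**Part (a).** Non-negativity is clear. Let $v(z)=m(x+z/\sqrt s)$. Then
$$0\le v'=\sqrt s\,V\le\sqrt s\,(1-v^2),$$
so $\operatorname{artanh}v$ is $\sqrt s$-Lipschitz. For $a\ge b$ we have $\tanh a-\tanh b\le2\tanh\frac{a-b}2$. Therefore $v(z)-v(-z)\le2\tanh(\sqrt s\,z)$ for $z\ge0$. Gaussian integration by parts now gives
$$T_s=\sqrt s\,\mathbb Ev'(N)=\sqrt s\,\mathbb E[Nv(N)]\le\sqrt s\,\mathbb E\big[N\tanh(\sqrt s\,N)\big]=\eta(s).$$

**Part (b).** Write the posterior as proportional to $e^{\xi t-st^2/2}P(dt)$, evaluated at $\xi=sx+\sqrt s\,N$. Let $M_3$ and $M_4$ be its third and fourth central moments. Regarding $V$ as a function of $(\xi,s)$,
$$\partial_\xi V=M_3,\qquad\partial_\xi^2V=M_4-3V^2,\qquad\partial_sV=-\tfrac12(M_4-V^2)-mM_3 .$$
All these quantities are bounded. By the heat equation,
$$\frac d{ds}\mathbb EV=\mathbb E\big[\partial_sV+x\,\partial_\xi V+\tfrac12\partial_\xi^2V\big]=\mathbb EH,\qquad H=(x-m)M_3-V^2 .$$
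Thus
$$\partial_sT_s=\mathbb E[V+sH]. \tag{15}$$

We claim that, for every law on $[-1,1]$ and every $x\in[-1,1]$,
$$V+H\le\tfrac32. \tag{16}$$
By reflection, assume $x\ge m$. If $M_3\le0$, then $V+H\le1$. Otherwise, let $b=1-m>0$, and let $W$ be the centered variable with this law. Then $W\le b$, and so
$$0\le\mathbb E\big[(W+V/b)^2(b-W)\big]=bV-M_3-V^2/b .$$
Since $0\le x-m\le b$, it follows that $(x-m)M_3\le b^2V-V^2$. Therefore
$$V+H\le(1+b^2)V-2V^2 .$$

If $b\le\frac32$, the right side is at most $(1+b^2)^2/8<\frac32$.

If $b>\frac32$, put $t=b-1\in(\frac12,1]$. Then $V\le1-t^2<\frac34<(1+b^2)/4$. The right side is increasing in $V$ on this range, so it is at most
$$(1-t^2)(2t+3t^2)=\tfrac32-p(t),\qquad p(t)=3t^4+2t^3-3t^2-2t+\tfrac32 .$$
We have $p(\frac23)=\frac1{54}$ and $p'(\frac23)=\frac29$, and $p''\ge9$ on $[\frac12,1]$. Hence on this interval
$$p\ge\tfrac1{54}-\tfrac1{18}\big(\tfrac29\big)^2>0,$$
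which proves (16).

Now $V+sH=(1-s)V+s(V+H)$, with $0\le V\le1$. By (16), this is at most $1+s/2$ for $s\le1$, and at most $3s/2$ for $s\ge1$. So (15) gives $\partial_sT_s\le\Gamma'(s)$. Since $T_s\le s$ tends to zero with $s$, integration proves both inequalities.

**Part (c).** By reflection, assume that the mean of $P$ is non-negative. The posterior has density at most $e^{2s|y|+s/2}$ with respect to $P$. Also, $(1-t)^2\le2(1-t)$ on $[-1,1]$. Bounding the variance by the second moment about $1$,
$$V(y)\le2e^{2s|y|+s/2}\Big(1-\int t\,P(dt)\Big).$$
Taking the expectation at $y=x+N/\sqrt s$, with $|x|\le1$, proves the claim.

## Appendix C

We prove Lemma 3. Every law $P_\tau=(1-\tau)P+\tau\widetilde P$ has the same mean as $P$. By (4) and the hypothesis, the function
$$F_\tau(x)=\mu D_s(x,P_\tau)-\nu D_r(x,P_\tau)$$
satisfies $F_\tau''\ge c$ on $[-1,1]$. So $F_\tau(x)-cx^2/2$ is convex and lies below its chord on $[-1,1]$. Its integral under $\widetilde P$ is therefore at least its integral under $P$. By (5),
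$$\frac d{d\tau}\psi(P_\tau)=\int F_\tau\,d(\widetilde P-P)\ge\frac c2\int x^2\,d(\widetilde P-P)=\frac c2\,\delta(P).$$
Integrating over $\tau\in[0,1]$ completes the proof.

## Appendix D

We prove Lemma 4. The single-user criterion in it is known [5], [6], and we include the short argument because we need the quantitative form.

Let $Q$ be uniform on $\{\pm1\}$, and put $\Lambda(x)=\mathbb E\log\cosh(sx+\sqrt s\,N)$. Then
$$d(x):=D_s(x,Q)=\tfrac s2(x^2+1)-\Lambda(x).$$
In particular, $d(\pm1)=f_s(\frac12)$ and $d(1)-d(0)=\frac s2(1-\theta(s))$.

The function $\Lambda$ is even, and
$$\Lambda''(x)=s\,T_s(x,Q)=s^2\,\mathbb E\,\mathrm{sech}^2(sx+\sqrt s\,N).$$
Hence $\theta(s)=2\int_0^1(1-x)\,T_s(x,Q)\,dx$, which lies in $[0,\Gamma(s)]$ by Lemma 2.

The function $\Lambda''$ is a convolution of two even log-concave functions, so it is non-increasing on $[0,\infty)$. Therefore $\Lambda'(x)/x$ is non-increasing for $x>0$, and $d$ is a convex function of $x^2$. It follows that, on $[-1,1]$,
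$$d(x)\le x^2d(1)+(1-x^2)d(0)=f_s(\tfrac12)-\tfrac s2\big(1-\theta(s)\big)(1-x^2).$$
Since $I_s(P)=\int d(x)\,P(dx)-D(P*\varphi_s\|Q*\varphi_s)\le\int d(x)\,P(dx)$, the stated inequality follows.

If $\theta(s)\le1$, this inequality shows that $Q$ is optimal. If $\theta(s)>1$, then $d(0)>d(1)$. By (5), moving a small mass from $Q$ to the point $0$ then increases $I_s$.
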